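\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mL}{\mathcal L}
\newcommand{\mA}{\mathcal A}
\newcommand{\mS}{\mathcal S}
\newcommand{\mE}{\mathcal E}
\newcommand{\mH}{\mathcal H}

\begin{document}

\title{Sharp finite-time comparison of a reversible sampler with its perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adding a negative symmetric operator or an antisymmetric operator to the generator of a reversible sampler improves its ergodic averages in the long-time limit. We find the optimal form of this comparison for runs of finite length, without any ergodicity assumption. If the perturbed process runs for time $T$ and the reference process for time $t$, the two averages satisfy $\E e^{f_T}\le(\E e^{Kf^0_t})^{1/K}$ with $K=1+t/T$. For reversible perturbations and for Langevin diffusions one can take $K-1/K=t/T$, which gives the golden ratio at equal times. The known comparisons of asymptotic variances and of rate functions follow as $t\to\infty$. We also compare the deviation probabilities themselves. If the threshold is multiplied by slightly more than $1+ut/T$, a probability $\varepsilon$ becomes, up to a prefactor, at most $\varepsilon^{1-e^{-u}}$ in general, and at most $\varepsilon^{\tanh u}$ in the reversible and diffusive cases. Explicit Markov chains and diffusions show that both values of $K$ and both exponents are optimal.
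\end{abstract}

\maketitle

\textbf{Keywords:} Markov processes, Monte Carlo sampling, Irreversibility, Peskun ordering, Finite-time bounds, Large deviations

\section{Introduction}

To estimate $\bar f=\int f\,d\pi$ by Monte Carlo, one simulates a Markov process $X$ that leaves $\pi$ invariant, stops at some time $T$, and reports
\[
f_T=\frac1T\int_0^T f(X(s))\,ds .
\]
Many samplers are obtained by modifying a reversible process $X^0$, whose averages we denote by $f^0_t$. One would like to know that the accuracy of $X^0$ is inherited by $X$.

In the limit $T\to\infty$ this is well understood. For Markov chains see \cite{Peskun,Tierney,LeisenMira,Bierkens}, for diffusions see \cite{HHS,HNW,DLP,RS15}, and for later extensions see \cite{AL,HMW}. Rey-Bellet and Spiliopoulos \cite{RS16} proved a general theorem. If the generator $\mL_0$ of $X^0$ is replaced by $\mL=\mL_0+\mS+\mA$, with $\mS$ symmetric and negative and $\mA$ antisymmetric, then the spectral gap, the asymptotic variance and the large deviations rate functions can only improve. The two criteria that concern $f_T$ are limits, and they do not compare runs of given length.

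At finite time, the result closest to ours is Wu's inequality \cite{Wu}. It bounds the exponential moments of $f_T$ by the principal eigenvalue of the symmetrized Feynman--Kac generator, that is, by the behavior of a reversible process over an infinite horizon. This behavior may be governed by regions that a finite run is very unlikely to visit. Other bounds use a spectral gap or a functional inequality \cite{Lezaud,LeonPerron,CG,BR,NRR}, or singular values and resolvent estimates \cite{Xu,Zhu}. Our bounds are instead in terms of the actual performance of $X^0$, for the same observable, over a finite time $t$.

We obtain three results. Put $r=t/T$. The first, Theorem \ref{T:exp}, is the inequality
\[
\E e^{f_T}\le\big(\E e^{Kf^0_t}\big)^{1/K}.
\]
As $t\to\infty$ it yields Wu's inequality and the variance and large deviations comparisons of \cite{RS16}. The second, Theorem \ref{T:tail}, concerns deviation probabilities. For $0\le f\le M$, $0<\ell\le M$ and $u,\eta>0$ it reads
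\[
\PP\big(f_T>(1+\eta)(1+ru)\ell\big)\le C_\eta\big[(M/\ell)^2\,\PP(f^0_t\ge\ell)\big]^{\gamma(u)} .
\]
The constants are as follows.
\begin{equation}\label{constants}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
 & K & \gamma(u)\\ \hline
\text{Case I: any perturbation} & 1+r & 1-e^{-u}\\
\text{Case II: $X$ reversible, or a Langevin diffusion} & \frac12\big(r+\sqrt{r^2+4}\big) & \tanh u
\end{array}
\end{equation}
The third result, Theorems \ref{T:chains} and \ref{T:diff}, is that all four entries are optimal for every $r$ and $u$. In particular the perturbations of \cite{RS16} can do harm at finite time. The natural guess $\PP(f_t>C\ell)\le C\,\PP(f^0_t\ge\ell)$ is false for every constant $C$.

The proofs read each trajectory both forward and backward in time. This idea is due to F\"ollmer \cite{Follmer} for entropies and to Lyons and Zheng \cite{LZ} for martingales. The sharp constants come from the way the two directions are weighted. For the reference process we use the change of measure of Donsker and Varadhan \cite{DV}.

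Section \ref{S:pert} describes the perturbations. Section \ref{S:general} contains the two comparison theorems. Optimality is proved in Section \ref{S:chains} for Case I and in Section \ref{S:diff} for Case II.

\section{Perturbations of a reversible process}\label{S:pert}

Let $\pi$ be a probability measure on a Polish space $E$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of the real space $L^2(\pi)$. Let $X$ and $X^0$ be jointly measurable Markov processes with invariant measure $\pi$, both started from $\pi$. We assume that their semigroups are strongly continuous on $L^2(\pi)$, with generators $\mL$ and $\mL_0$, and that $X^0$ is reversible. Its Dirichlet form is $\mE_0(g)=\|(-\mL_0)^{1/2}g\|_2^2$, set equal to $+\infty$ outside its domain.

\begin{definition}
We call $X$ a \emph{perturbation} of $X^0$ if
\begin{equation}\label{order}
\mE(g):=-\langle g,\mL g\rangle\ge\mE_0(g)\qquad\text{for all }g\in D(\mL).
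\end{equation}
\end{definition}

Since $\mE_0$ is lower semicontinuous, it is enough to check \eqref{order} on a core. Thus the generators $\mL_0+\mS+\mA$ of \cite{RS16} are covered. We do not assume a spectral gap or ergodicity.

\begin{example}[Markov chains]\label{Ex:chain}
If $E$ is finite, define the flux $q(x,y)=\pi(x)\mL(x,y)$ for $x\ne y$. Then $\mE(g)=\frac12\sum_{x\ne y}q(x,y)(g(x)-g(y))^2$.
\end{example}

\begin{example}[Langevin diffusions]\label{Ex:diff}
Let $E$ be a compact Riemannian manifold without boundary, and let $\pi$ have a smooth positive density, also written $\pi$. By a Langevin diffusion we mean a process with generator
\[
\mL g=\pi^{-1}\operatorname{div}(\pi\Sigma\nabla g)+C\cdot\nabla g,\qquad \operatorname{div}(\pi C)=0,
\]
where $C$ and $\Sigma$ are smooth and $\Sigma$ is symmetric and positive definite. Here $\mE(g)=\int|\nabla g|_\Sigma^2\,d\pi$, with $|v|^2_\Sigma=v\cdot\Sigma v$.
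\end{example}

The following lemma reduces all computations to these two examples.

\begin{lemma}{\bf [Finite approximation].}\label{L:approx}
Let $X$ be a perturbation of $X^0$, and let $f,\varphi$ be simple functions. There are finite partitions of $E$, on whose cells $f$ and $\varphi$ are constant, and pairs of irreducible chains on the cells, with the following properties.
\begin{enumerate}
\item Each pair satisfies \eqref{order}. The perturbed chain is reversible if $X$ is.
\item The joint law of $\varphi(X(0))$ and of the continuous path $s\mapsto\int_0^sf(X)$ is the limit of the corresponding laws for the chains. The same holds for $X^0$.
\item Let $\Pi_n$ be the conditional expectation given the $n$th partition, and $\mE_0^{(n)}$ the $n$th reference form. For a given bounded $w$ and continuous $\Psi$, one can arrange that $\Pi_nw\to w$ in $L^2(\pi)$ and $\limsup_n\mE_0^{(n)}(\Psi(\Pi_nw))\le\mE_0(\Psi(w))$.
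\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta>0$ and $v=(\beta-\mL)^{-1}g$. By \eqref{order}, $\langle g,v\rangle\ge\beta\|v\|_2^2+\mE_0(v)$. Hence
\[
\langle g,v\rangle\le2\langle g,v\rangle-\beta\|v\|_2^2-\mE_0(v)\le\langle g,(\beta-\mL_0)^{-1}g\rangle .
\]
So the Yosida approximations $\mL^\beta=\beta^2(\beta-\mL)^{-1}-\beta$ and $\mL_0^\beta$, which are bounded Markov generators, again satisfy \eqref{order}. Take increasing finite partitions that generate the Borel sets and make $f,\varphi$ measurable, and discard null cells. To $\Pi_n\mL^\beta\Pi_n$ and to $\Pi_n\mL_0^\beta\Pi_n$ add resampling from $\pi$ at rate $1/n$. These chains satisfy (1).

As $n\to\infty$ and then $\beta\to\infty$, the semigroups converge strongly. The mixed moments of the bounded variables in (2) are time integrals of expressions $\langle\varphi^k,e^{s_1\mL}fe^{s_2\mL}f\cdots e^{s_j\mL}f\rangle$, so they converge. The paths are uniformly Lipschitz, and (2) follows. For fixed $\beta$, the forms in (3) tend to $-\langle\Psi(w),\mL_0^\beta\Psi(w)\rangle$, which is at most $\mE_0(\Psi(w))$ by the spectral theorem. It remains to choose a diagonal sequence.
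\end{proof}

We also recall the change of measure of \cite{DV}. Let $X^0$ be a finite irreducible chain, with laws $\PP_x$. Let $\rho>0$ be a probability density with respect to $\pi$, and put $\psi=\sqrt\rho$. The chain with rates $\mL_0(x,y)\psi(y)/\psi(x)$ is reversible for $\rho\pi$. Denote its laws by $\Q_x$ and its stationary law by $\Q$. The density of $\Q_x$ with respect to $\PP_x$ on $[0,s]$ is $Z_s$, where
\begin{equation}\label{tilt}
Z_s=\frac{\psi(X^0(s))}{\psi(X^0(0))}\exp\Big(-\int_0^s\frac{\mL_0\psi}{\psi}(X^0)\Big),
\qquad \E_\Q\log Z_s=s\,\mE_0(\sqrt\rho).
\end{equation}

\section{General theory at finite time}\label{S:general}

In this section $X$ is a perturbation of $X^0$, the times $T,t>0$ are arbitrary, and $r=t/T$. The constants $K$ and $\gamma$ are given by \eqref{constants}.

\subsection{Exponential moments.}

\begin{theorem}{\bf [Exponential moments].}\label{T:exp}
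For every $f\in L^1(\pi)$ and every probability density $\varphi$,
\begin{equation}\label{mainexp}
\E\big[\varphi(X(0))\,e^{f_T}\big]\le\|\varphi\|_{L^{2K/(K-1)}(\pi)}\,\big(\E e^{Kf^0_t}\big)^{1/K}.
\end{equation}
\end{theorem}

We first explain how the asymptotic results follow. Take $K=1+t/T$, $\varphi=1$ and $f$ bounded. Replacing $f$ by $\beta f$ and expanding at $\beta=0$ gives
\[
T\operatorname{Var}(f_T)\le(T+t)\operatorname{Var}(f^0_t),
\]
and this extends to $f\in L^2(\pi)$. As $t\to\infty$ the right side tends to the asymptotic variance for $X^0$, and we obtain \cite[Lemma 2]{RS16}. Replacing $f$ by $Tf$ and letting $t\to\infty$ gives
\[
\frac1T\log\E e^{Tf_T}\le\lim_{t\to\infty}\frac1t\log\E e^{tf^0_t}.
\]
Letting $T\to\infty$ and taking Legendre transforms, we obtain the ordering of rate functions in \cite[Lemmas 3 and 4]{RS16}. For bounded $\varphi$, the prefactor in \eqref{mainexp} tends to $\|\varphi\|_2$ as $t\to\infty$, as in Wu's inequality.

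The proof uses one lemma for each process. Write $H(\rho)=\int\rho\log\rho\,d\pi$. The first lemma is standard.

\begin{lemma}\label{L:gibbs}
If $g$ is bounded and $\rho$ is a bounded probability density, then
\[
\langle g,\rho\rangle\le\log\E e^{g^0_t}+H(\rho)+t\,\mE_0(\sqrt\rho).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:approx} and continuity, we may assume that $X^0$ is finite and irreducible and that $\rho>0$. By \eqref{tilt}, the relative entropy of $\Q$ with respect to $\PP$ on $[0,t]$ is $H(\rho)+t\mE_0(\sqrt\rho)$. Since $\E_\Q g^0_t=\langle g,\rho\rangle$, the claim is the Gibbs inequality.
\end{proof}

Now let $X$ be a finite irreducible chain or a Langevin diffusion. Let $\varphi>0$, and in the second case let $f,\varphi$ be smooth. For $0\le s\le T$ set
\[
a_s=e^{s(\mL^*+f/T)}\varphi,\qquad b_s=e^{(T-s)(\mL+f/T)}1,\qquad z=\langle a_s,b_s\rangle,\qquad\rho_s=a_sb_s/z .
\]
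By the Feynman--Kac formula, $z$ is the left side of \eqref{mainexp}. Define
\[
\mH=\langle\log\varphi,\rho_0\rangle+\frac1T\int_0^T\langle f,\rho_s\rangle\,ds-\log z .
\]

\begin{lemma}{\bf [Forward and backward entropy].}\label{L:entropy}
There are functions $c_\pm\ge0$ on $[0,T]$ such that, for all $s\in[0,T]$ and $\theta\in(0,1)$,
\begin{gather}
\mH=H(\rho_s)+\int_0^sc_-+\int_s^Tc_+,\label{chainrule}\\
\theta c_+(s)+(1-\theta)c_-(s)\ge2\min(\theta,1-\theta)\,\mE(\sqrt{\rho_s}).\label{fisher}
\end{gather}
In Case II the factor $2\min(\theta,1-\theta)$ can be replaced by the larger factor $4\theta(1-\theta)$.
\end{lemma}

\begin{proof}
Put $D(b)=\mL(b\log b)-(1+\log b)\mL b$, and define $D^*$ in the same way from $\mL^*$. Let $c_+=\langle a,D(b)\rangle/z$ and $c_-=\langle b,D^*(a)\rangle/z$. The equations for $a$ and $b$ give
\[
\frac d{ds}\langle\rho,\log a\rangle=\frac{\langle f,\rho\rangle}T-c_-,\qquad
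\frac d{ds}\langle\rho,\log b\rangle=-\frac{\langle f,\rho\rangle}T+c_+ .
\]
Integrating the first over $[0,s]$ and the second over $[s,T]$ yields \eqref{chainrule}.

For a diffusion, $c_+=\int\rho|\nabla\log b|^2_\Sigma\,d\pi$ and $c_-=\int\rho|\nabla\log a|^2_\Sigma\,d\pi$. The claim follows from $\theta|v|^2+(1-\theta)|v'|^2\ge\theta(1-\theta)|v+v'|^2$.

For a chain, let $k(j,m)=j\log(j/m)-j+m\ge0$ and $j(x,y)=a(x)b(y)/z$. Then
\[
c_+=\sum_{x\ne y}q(x,y)\,k\big(j(x,y),\rho(x)\big),\qquad c_-=\sum_{x\ne y}q(x,y)\,k\big(j(x,y),\rho(y)\big).
\]
Moreover,
\[
\theta k(j,m)+(1-\theta)k(j,n)=k(j,m^\theta n^{1-\theta})+\Delta(m,n),\qquad
\Delta(m,n)=\theta m+(1-\theta)n-m^\theta n^{1-\theta}.
\]
For $\theta\le1/2$, the inequality of arithmetic and geometric means gives
\[
\Delta(m,n)-\theta(\sqrt m-\sqrt n)^2=(1-2\theta)n+2\theta\sqrt{mn}-m^\theta n^{1-\theta}\ge0 .
\]
This is the refined Young inequality of \cite{KM}. The case $\theta\ge1/2$ is symmetric, and \eqref{fisher} follows. If $q$ is symmetric, we pair $(x,y)$ with $(y,x)$ and use
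\[
\Delta(m,n)+\Delta(n,m)=(m^\theta-n^\theta)(m^{1-\theta}-n^{1-\theta})\ge4\theta(1-\theta)(\sqrt m-\sqrt n)^2 .
\]
The last step, known as the Stroock--Varopoulos inequality, is Cauchy--Schwarz applied to $\int_n^mv^{(\theta-1)/2}v^{-\theta/2}dv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exp}]
It is enough to treat bounded $f$. Indeed, dominated convergence then covers $f$ bounded above, and monotone convergence covers all $f\in L^1(\pi)$. By approximation of $f$ and $\varphi$, and by Lemma \ref{L:approx}, we may work in the setting of Lemma \ref{L:entropy}.

Write $K=1+2\kappa$. Average \eqref{chainrule} over $s\in[0,T]$, and add $\kappa$ times the same identity at $s=0$ and at $s=T$. Since $H(\rho_T)\ge0$,
\[
K\mH\ge\kappa H(\rho_0)+\frac1T\int_0^TH(\rho_s)\,ds+\int_0^T\Big[\Big(\kappa+\frac sT\Big)c_++\Big(\kappa+1-\frac sT\Big)c_-\Big]ds .
\]
Apply \eqref{fisher} with $\theta=(\kappa+s/T)/K$, which lies in $[\kappa/K,1-\kappa/K]$. The bracket is at least $\mE(\sqrt{\rho_s})$ times
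\[
2\kappa=r\quad\text{in Case I},\qquad \frac{4\kappa(1+\kappa)}K=K-\frac1K=r\quad\text{in Case II}.
\]
By \eqref{order} and the definition of $\mH$,
\[
K\log z\le\big[K\langle\log\varphi,\rho_0\rangle-\kappa H(\rho_0)\big]
+\frac1T\int_0^T\big[\langle Kf,\rho_s\rangle-H(\rho_s)-t\,\mE_0(\sqrt{\rho_s})\big]ds .
\]
The first bracket is at most $\kappa\log\int\varphi^{K/\kappa}d\pi$ by the Gibbs inequality. The second is at most $\log\E e^{Kf^0_t}$ by Lemma \ref{L:gibbs}.
\end{proof}

\subsection{Deviation probabilities.}

Theorem \ref{T:exp} compares the Chernoff bounds of the two samplers. At finite time a Chernoff bound can be far above the true probability, so comparing the probabilities needs a separate argument.

\begin{theorem}{\bf [Deviation probabilities].}\label{T:tail}
For every $\eta>0$ there is a constant $C_\eta$, depending only on $\eta$, with the following property. Let $f\in L^1(\pi)$ satisfy $f\le M$, let $0<\ell\le M$, and put
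\[
\varepsilon=\PP\Big(\max_{s\le t}\frac1t\int_0^sf(X^0)\ge\ell\Big).
\]
Then, for every $u>0$,
\begin{equation}\label{maintail}
\PP\big(f_T>(1+\eta)(1+ru)\ell\big)\le C_\eta\big[(M/\ell)^2\varepsilon\big]^{\gamma(u)} .
\end{equation}
\end{theorem}

If $f\ge0$, then $\varepsilon=\PP(f^0_t\ge\ell)$. For bounded $f$, applying the theorem to $\pm(f-\bar f)$ transfers confidence intervals from $X^0$ to $X$. Some dependence on $M/\ell$ is necessary. To see this, let $f$ be $M$ times the indicator of a set of measure $\varepsilon$, let $X^0$ be constant in time, and let $X$ mix so fast that $f_T\approx M\varepsilon$.

By rescaling time and $f$, we assume in the rest of this subsection that $t=\ell=1$. Below, $C$ denotes absolute constants and $C_\eta\ge1$ constants that depend only on $\eta$. For $R\ge1$ and $v\in[0,1]$ define
\[
\omega_R(v)=v\Big(R+\log\frac1v\Big),\qquad\Psi_R(v)=\int_0^v\frac{dw}{2\sqrt{\omega_R(w)}} .
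\]
The function $\omega_R$ is concave. The function $\Psi_R$ will play the role that the square root played in Lemmas \ref{L:gibbs} and \ref{L:entropy}.

\begin{lemma}{\bf [The reference process].}\label{L:ref}
Let $0<\eta<1/4$ and $R\ge\eta^{-2}$. For every measurable $\alpha:E\to[0,1]$,
\[
\int f\alpha\,d\pi\le(1+C\eta)\Big(\int\alpha\,d\pi+\mE_0(\Psi_R(\alpha))\Big)+C_\eta M^2e^R\varepsilon .
\]
\end{lemma}

\begin{proof}
The event defining $\varepsilon$ is closed. So, by $L^1$ approximation of $f$ and Lemma \ref{L:approx}, we may assume that $X^0$ is finite and irreducible.

\emph{Step 1.} We show that for $\rho\ge0$, $D>1$ and every integer $n\ge1$,
\begin{equation}\label{blocks}
\int f\rho\,d\pi\le\Big(1+\frac Mn\Big)\frac{D\int\rho\,d\pi+\mE_0(\sqrt\rho)}{D-1}+Mn\,e^D\|\rho\|_\infty\,\varepsilon .
\end{equation}
By homogeneity and continuity we may take $\rho$ to be a positive probability density. We use $\Q$ and $Z$ from \eqref{tilt}. Set $\sigma_0=0$, let
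\[
\tau_i=\min\big(1,\ \inf\{s\ge\sigma_i:Z_s>e^DZ_{\sigma_i}\}\big),
\]
and let $\sigma_{i+1}$ be the smallest multiple of $1/n$ that is at least $\tau_i$. This cuts $[0,1]$ into $B\le n$ blocks $[\sigma_i,\sigma_{i+1}]$.

In every block except possibly the last, $\log(Z_{\tau_i}/Z_{\sigma_i})\ge D$. Under $\Q$ the process $1/Z$ is a martingale. Hence the negative part of $\log(Z_{\tau_i}/Z_{\sigma_i})$ has conditional mean at most $1$, given the path up to $\sigma_i$. Also $\log Z$ is a submartingale, so its increments over the intervals $[\tau_i,\sigma_{i+1}]$ have nonnegative mean. Therefore
\begin{equation}\label{count}
\mE_0(\sqrt\rho)=\E_\Q\log Z_1\ge D(\E_\Q B-1)-\E_\Q B .
\end{equation}

Call a block bad if $\int_{\sigma_i}^{\tau_i}f(X^0)>1$. Let $\vartheta$ be the first time at which $\int_0^sf(X^0)=1$, and let $G=\{\vartheta\le1,\ Z_\vartheta\le e^D\}$. Then $\Q_x(G)\le e^D\PP_x(\vartheta\le1)$, so $\Q(G)\le e^D\|\rho\|_\infty\varepsilon$. If block $i$ is bad, the path shifted by $\sigma_i$ belongs to $G$. There are $n$ possible starting times and $\Q$ is stationary. So the mean number of bad blocks is at most $n\Q(G)$.

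Each block contributes at most $1+M/n$ to $\int_0^1f(X^0)$, plus $M$ if it is bad. This integral has mean $\int f\rho\,d\pi$ under $\Q$. Together with \eqref{count}, this proves \eqref{blocks}.

\emph{Step 2.} We split $\alpha$ according to its size, using a quadratic partition of unity as in the IMS localization formula. Fix a smooth $\chi$, supported in $[-1,1]$, with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$. For $j\ge0$ put
\[
\phi_j(v)=\sqrt v\,\chi\Big(\eta\log\frac1v-j\Big),\qquad D_j=R+\frac j\eta-j .
\]
On $(0,1]$ we have $\sum_j\phi_j^2=v$ and $\sum_j(\phi_j')^2\le(1+C\eta^2)/(4v)$, because the cross terms cancel. On the support of $\phi_j$ we have $|\eta\log(1/v)-j|\le1$. Since $R\ge\eta^{-2}$, it follows that on this support
\[
e^{D_j}\phi_j(v)^2\le e^{R+1/\eta-j},\qquad D_j-1\ge(1-2\eta)\Big(R+\log\frac1v\Big).
\]
Thus $\sum_j(\phi_j')^2/(D_j-1)\le(1+C\eta)(\Psi_R')^2$. By Minkowski's inequality,
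\[
\sum_j\frac{(\phi_j(v)-\phi_j(w))^2}{D_j-1}\le(1+C\eta)\big(\Psi_R(v)-\Psi_R(w)\big)^2,
\]
and so $\sum_j\mE_0(|\phi_j(\alpha)|)/(D_j-1)\le(1+C\eta)\mE_0(\Psi_R(\alpha))$. Now apply \eqref{blocks} with $\rho=\phi_j(\alpha)^2$, $D=D_j$ and $n=\lceil M/\eta\rceil$, and sum over $j$.
\end{proof}

Next let $X$ be a finite irreducible chain, or a Langevin diffusion with $f$ smooth. To smooth the deviation event, take two independent nondegenerate centered Gaussian variables $U^\pm$, independent of $X$. For a level $m\in\R$ put
\[
S^-_s=U^-+\int_0^sf(X),\qquad S^+_s=U^++\int_s^Tf(X),\qquad A=\{S_s^-+S_s^+>Tm\}.
\]
The event $A$ does not depend on $s$. Write $\PP(A)=e^{-h}$ and $\alpha_s(x)=\PP(A\mid X(s)=x)$.

\begin{lemma}{\bf [The perturbed process].}\label{L:iso}
There are numbers $\delta_R$, depending only on $R\ge2$ and tending to $0$ as $R\to\infty$, such that
\[
\int_0^T\mE(\Psi_R(\alpha_s))\,ds\le(1+\delta_R)\,\PP(A)\,F\Big(\frac{h+2}R\Big),
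\]
where $F(v)=\log(1+v)$ in Case I and $F(v)=\frac12\log(1+2v)$ in Case II.
\end{lemma}

Step 1 below follows the martingale method of \cite{CHL}, and the convexity used in Step 2 is familiar from the theory of $\Phi$-entropies \cite{Chafai}. Step 3 uses the special form of the event $A$.

\begin{proof}
\emph{Step 1: two martingales.} Let $R'=R$ in Case I and $R'=R/2$ in Case II. Write $\omega=\omega_{R'}$. Let $\Phi$ be continuous on $[0,1]$ with $\Phi''=1/\omega$, and set
\begin{equation}\label{bregman}
B(w,v)=\Phi(w)-\Phi(v)-\Phi'(v)(w-v)=\int_0^1\frac{(1-\xi)(w-v)^2}{\omega((1-\xi)v+\xi w)}\,d\xi .
\end{equation}
Let $\nu^\pm_x$ be the law of $S^\pm_s$ given $X(s)=x$, with $s$ omitted from the notation. Given $X(s)$, the variables $S_s^-$ and $S_s^+$ are independent. Put $p^\pm(x,v)=\nu_x^\pm((Tm-v,\infty))$. Then $p^+(X(s),S_s^-)$ is the conditional probability of $A$ given $U^-$ and the path up to time $s$, so it is a martingale. In the same way $p^-(X(s),S^+_s)$ is a martingale in reversed time.

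The functions $p^\pm$ are smooth in their continuous variables. Given its initial Gaussian variable, each martingale stays in a compact subset of $(0,1)$. By It\^o's formula, the mean of $\Phi$ along these martingales increases at rates $\Gamma_+(s)$ and $\Gamma_-(s)$ respectively. For a diffusion,
\[
\Gamma_\pm=\iint\frac{|\nabla_xp^\pm(x,v)|^2_\Sigma}{\omega(p^\pm(x,v))}\,\nu^\mp_x(dv)\,\pi(dx),
\]
and for a chain,
\[
\Gamma_+=\sum_{x\ne y}q(x,y)\!\int\! B\big(p^+(y,\cdot),p^+(x,\cdot)\big)d\nu^-_x,\qquad
\Gamma_-=\sum_{x\ne y}q(x,y)\!\int\! B\big(p^-(x,\cdot),p^-(y,\cdot)\big)d\nu^+_y .
\]
With $p=\PP(A)$, Jensen's inequality at the two endpoints gives
\begin{align}
\int_0^T\Gamma_\pm\,ds&\le\E\Phi(\1_A)-\Phi(p)=\int_0^1\frac{\min(v,p)-pv}{\omega(v)}\,dv\nonumber\\
&\le\frac p{R'+h}+p\log\Big(1+\frac h{R'}\Big)\le p\log\Big(1+\frac{h+2}{R'}\Big).\label{budget}
\end{align}
It remains to bound $\mE(\Psi_R(\alpha_s))$ by $\frac12(1+\delta_R)(\Gamma_++\Gamma_-)$ in Case I, and by $\frac14(1+\delta_R)(\Gamma_++\Gamma_-)$ in Case II. The conclusion of the lemma in Case II is the stronger one, so in Case I we need only consider chains.

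\emph{Step 2: Case I.} Put $J(x,y)=(\nu_x^-\otimes\nu_y^+)\{(v,w):v+w>Tm\}$, so that $\alpha_s(x)=J(x,x)$. Since $\omega$ is concave, \eqref{bregman} shows that $B$ is jointly convex. Hence
\[
\Gamma_++\Gamma_-\ge\sum_{x\ne y}q(x,y)\big[B(J(x,y),\alpha_s(x))+B(J(x,y),\alpha_s(y))\big].
\]
Let $0<a\le b\le1$, and put $L=R+\log(1/b)$ and $c=b/R$. For every $v$ we have $\omega(v)=vL+v\log(b/v)\le L(v+c)$. So, with $k$ as in the proof of Lemma \ref{L:entropy},
\[
L\big[B(J,a)+B(J,b)\big]\ge k(J+c,a+c)+k(J+c,b+c)\ge\big(\sqrt{b+c}-\sqrt{a+c}\big)^2\ge\frac{(\sqrt b-\sqrt a)^2}{(1+2/\sqrt R)^2}.
\]
For $v\le b$ we have $\omega(v)\ge vL$, so $(\Psi_R(b)-\Psi_R(a))^2\le(\sqrt b-\sqrt a)^2/L$. Summing over $(x,y)$ gives $2\mE(\Psi_R(\alpha_s))\le(1+2/\sqrt R)^2(\Gamma_++\Gamma_-)$.

\emph{Step 3: an inequality for threshold events.} Let $S^\pm$ be any two independent real variables with continuous laws, and let $A'=\{S^-+S^+>Tm\}$ have probability $\alpha>0$. Put $P^\pm=\PP(A'\mid S^\mp)$. We claim that
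\begin{equation}\label{threshold}
\E\,\omega_{R/2}(P^+)+\E\,\omega_{R/2}(P^-)\le(1+\delta_R)\,\omega_R(\alpha).
\end{equation}
Let $V^\pm$ be the upper tail function of $S^\pm$ evaluated at $S^\pm$. These are independent uniform variables. On $A'$ we have $S^\pm>Tm-S^\mp$, hence $P^\pm\ge V^\pm$. With $\theta=1-1/R$, Jensen's inequality gives
\[
\sum_\pm\E\Big[P^\pm\log\frac1{P^\pm}\Big]=\E\Big[\1_{A'}\log\frac1{P^+P^-}\Big]
\le\frac\alpha\theta\log\frac{\E(V^+V^-)^{-\theta}}\alpha=\frac\alpha\theta\Big(\log\frac1\alpha+2\log R\Big).
\]
Since $\E P^\pm=\alpha$, this proves \eqref{threshold} with the factor $(1+2R^{-1}\log R)/\theta$.

\emph{Step 4: Case II.} For a diffusion, differentiating $\alpha_s(x)=J(x,x)$ gives
\[
\nabla\alpha_s(x)=\int\nabla_xp^+(x,\cdot)\,d\nu_x^-+\int\nabla_xp^-(x,\cdot)\,d\nu_x^+ .
\]
By Cauchy--Schwarz and \eqref{threshold},
\begin{equation}\label{CS}
4|\nabla\Psi_R(\alpha_s)|^2_\Sigma=\frac{|\nabla\alpha_s|^2_\Sigma}{\omega_R(\alpha_s)}\le(1+\delta_R)\sum_\pm\int\frac{|\nabla_xp^\pm|^2_\Sigma}{\omega(p^\pm)}\,d\nu_x^\mp .
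\end{equation}
Integrating against $\pi$ gives the required bound.

For a reversible chain, regard each edge $\{x,y\}$ as an interval. For $\xi\in[0,1]$ let $\nu_\xi^\pm=(1-\xi)\nu^\pm_x+\xi\nu^\pm_y$, and define $p^\pm(\xi,\cdot)$ and $\alpha_s(\xi)$ from these laws. By \eqref{bregman}, the pairs $(x,y)$ and $(y,x)$ together contribute to $\Gamma_\pm$ exactly
\[
q(x,y)\int_0^1\!\!\int\frac{(\partial_\xi p^\pm)^2}{\omega(p^\pm)}\,d\nu^\mp_\xi\,d\xi .
\]
Inequality \eqref{CS} holds with $\partial_\xi$ in place of $\nabla$, by the same proof. Finally,
\[
\big(\Psi_R(\alpha_s(y))-\Psi_R(\alpha_s(x))\big)^2\le\int_0^1\big(\partial_\xi\Psi_R(\alpha_s(\xi))\big)^2d\xi .
\]
Summing over the edges completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tail}]
The event on the left of \eqref{maintail} is open and the event defining $\varepsilon$ is closed, so the inequality passes to limits in law. By $L^1$ approximation of $f$ and Lemma \ref{L:approx}, we may work in the setting of Lemma \ref{L:iso}. It suffices to take $\eta<1/4$ and to bound $\PP(f_T>m)$ for $m=(1+C_0\eta)(1+ru)$, with $C_0$ a large absolute constant. We may assume that this probability is positive and that $M^2\varepsilon<1$. We may also assume $\varepsilon>0$, since Lemma \ref{L:ref} remains true when $\varepsilon$ is increased.

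As the variances of $U^\pm$ tend to zero, $\liminf\PP(A)\ge\PP(f_T>m)$. It is therefore enough to bound $\PP(A)$ when $\E|U^-+U^+|\le\eta T\,\PP(A)$. In that case
\[
m\,\PP(A)\le\E[\1_Af_T]+\eta\PP(A)=\frac1T\int_0^T\langle f,\alpha_s\rangle\,ds+\eta\PP(A).
\]
Define $R$ by $C_\eta M^2e^R\varepsilon=\eta\PP(A)$, with $C_\eta$ from Lemma \ref{L:ref}. Choose $R_0\ge\eta^{-2}$ such that $\delta_R\le\eta$ for $R\ge R_0$. If $R<R_0$, then $\PP(A)\le\eta^{-1}C_\eta e^{R_0}M^2\varepsilon$, and we are done because $\gamma(u)\le1$.

If $R\ge R_0$, apply Lemma \ref{L:ref} to each $\alpha_s$, and then use \eqref{order} and Lemma \ref{L:iso}. Since $\int\alpha_s\,d\pi=\PP(A)$ and $1/T=r$, we get
\[
m\le(1+C\eta)\Big(1+rF\Big(\frac{h+2}R\Big)\Big).
\]
With $C_0=C$ this says $u\le F((h+2)/R)$. In both cases, $u\le F(v)$ is equivalent to $\gamma(u)\le v/(1+v)$. Hence $h+2\ge\gamma(u)(R+h)$, that is,
\[
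\PP(A)\le e^2\big(\eta^{-1}C_\eta M^2\varepsilon\big)^{\gamma(u)} .\qedhere
\]
\end{proof}

\section{Optimality for irreversible perturbations of Markov chains}\label{S:chains}

We prove optimality in a form that no change of the prefactors can repair.

\begin{definition}\label{D:sat}
A class of pairs $(X,X^0)$ \emph{saturates} $(K,\gamma)$ if the following hold for all $T,t>0$.
\begin{enumerate}
\item[(a)] For $0<K'<K$, there is a sequence of pairs in the class, with bounded observables $f\ge0$, along which $\E e^{K'f^0_t}$ stays bounded and $\E e^{f_T}\to\infty$.
\item[(b)] For $u>0$ and $\gamma'>\gamma(u)$, there are $\eta>0$, $M<\infty$ and a sequence of pairs in the class, with observables $0\le f\le M$, along which
\[
\PP\big(f_T>(1+\eta)(1+ru)\big)\big/\PP(f^0_t\ge1)^{\gamma'}\to\infty .
\]
\end{enumerate}
\end{definition}

When proving (b), we fix $u'>u$ with $\gamma(u')<\gamma'$, and $\eta>0$ with $(1+\eta)(1+ru)<1+ru'$. By a diagonal argument, it is enough to find examples for which the laws of $f_T$ and $f^0_t$ are limits of laws arising in the class, with the same bound on $f$.

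\begin{theorem}\label{T:chains}
The finite irreducible chains with $\mL_0=(\mL+\mL^*)/2$, that is with $\mS=0$, saturate the constants of Case I.
\end{theorem}

In the example, $X$ can climb a ladder of increasingly rare states, rest at the top and come down again. The process $X^0$ has to pay separately for reaching each rung.

\begin{proof}
\emph{The chains.} Fix $\theta\in(0,1)$ and $\delta\in(0,1/8)$, and let $n\to\infty$. Put
\[
a=\log(1/\theta),\qquad c=n/(\delta T),\qquad\kappa=c(1-\theta)/2 .
\]
The states are $o$, $*$, and the rungs $x_k,y_k$ for $1\le k\le n$. The measure $\pi$ is proportional to the weights $w(o)=c^3$, $w(x_k)=w(y_k)=\theta^k$ and $w(*)=c\theta^{n+1}$. Write $x_0=y_0=o$ and $x_{n+1}=y_{n+1}=*$. Define $X$ by prescribing the unnormalized fluxes $w(x)\mL(x,y)$:
\begin{align*}
&c\theta^k &&\text{on the ladder edges }x_{k-1}\to x_k\text{ and }y_k\to y_{k-1}, &&1\le k\le n+1,\\
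&c(1-\theta)\theta^k &&\text{on the side edges }x_k\to o\text{ and }o\to y_k, &&1\le k\le n.
\end{align*}
The flux is conserved at every state, so $\pi$ is invariant. Each rung is left at rate $c$, and $*$ at rate $1$.

Let $X^0$ be obtained by symmetrizing the flux on the side edges and dropping the ladder edges. Then $*$ is isolated. Each rung jumps to $o$ at rate $\kappa$, and $o$ jumps to $\{x_k,y_k\}$ at rate $(1-\theta)\theta^k/c^2$.

This pair is a limit of pairs with $\mS=0$. Replace each ladder edge by a directed path of $j$ edges carrying the same flux. Give the new states weight $\zeta$, set $f=0$ there, and take the full symmetrization as the reference chain. The jump chains do not depend on $\zeta$, and the holding times at the new states are proportional to $\zeta$. So, as $\zeta\to0$, the occupation times converge to those of the chains watched on the old states. For the perturbed chain this gives $X$. For the reference chain, by the series law, it gives $X^0$ with an extra conductance $c\theta^k/(2j)$ on each ladder edge. This conductance vanishes as $j\to\infty$.

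\emph{The reference chain.} Let $\Theta$ be the time that $X^0$ spends on the rungs during $[0,t]$, and let $V_k$ be the event that it visits $\{x_k,y_k\}$ in this period. We claim that, for large $n$,
\begin{equation}\label{star}
\E e^{\kappa\Theta}\le C_t,\qquad\E\big[e^{\kappa\Theta}\1_{V_k}\big]\le C_t\theta^k,
\end{equation}
with $C_t$ depending only on $t$. Indeed, $e^{\kappa\Theta}$ cancels the holding factors at the rungs. So a sequence of states with $j$ jumps contributes at most $t^j/j!$ times its initial probability times the product of its jump rates. Such a sequence alternates between $o$ and the rungs. Counting entrance and exit, a visit to $\{x_k,y_k\}$ carries a factor of at most $(1-\theta)\theta^k/c$, and the same is true of an initial visit. These factors sum to at most $1$. A visit to level $k$ can occur in at most $j+1$ positions. Summing over $j$ proves \eqref{star}.

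\emph{The perturbed chain.} Consider the event that $X$ starts at $x_1$, follows the ladder edges up to $*$ and down to $o$, and stays at $*$ for a time between $(1-4\delta)T$ and $(1-3\delta)T$. Its probability is $e^{-na+o(n)}$. Given this event, the $2n$ holding times at the rungs are independent exponential variables of rate $c$, and their sum tends to $2\delta T$.

Take $f(o)=0$, $f(*)\ge0$ and $f(x_k)=f(y_k)=t\kappa g_k$, where the $g_k>0$ have bounded ratios. With conditional probability tending to one,
\begin{equation}\label{gain}
f_T\ge(1-4\delta)f(*)+(1-o(1))\,r(1-\theta)\sum_{k=1}^ng_k .
\end{equation}

\emph{Proof of (a).} Take $g_k=1/K'$ and $f(*)=na/K'$. By \eqref{star}, $\E e^{K'f^0_t}\le C_t+\pi(*)e^{na}\le C_t+1$. By \eqref{gain},
\[
\liminf_{n\to\infty}\frac1{na}\log\E e^{f_T}\ge\frac1{K'}\Big(1-4\delta+r\,\frac{1-\theta}a\Big)-1 .
\]
If $K'<1+r$, the right side is positive for $\delta$ small and $\theta$ close to $1$.

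\emph{Proof of (b).} Let $N=na/(1-e^{-u'})$, and take $g_k=1/(N-ka)$ and $f(*)=1-\delta$. Then $f$ is bounded uniformly in $n$, and $\sum_kg_k\to u'/a$. For $\delta$ small and $\theta$ close to $1$, \eqref{gain} gives
\[
\PP\big(f_T>(1+\eta)(1+ru)\big)\ge e^{-\gamma(u')N+o(N)} .
\]
If $f^0_t\ge1$, then $X^0$ visits a rung, and $\kappa\Theta\ge N-ka$ where $k$ is the highest level visited. By \eqref{star},
\[
\PP(f^0_t\ge1)\le\sum_{k=1}^nC_t\theta^ke^{-N+ka}=C_t\,n\,e^{-N}.
\]
Since $\gamma(u')<\gamma'$, this proves (b).
\end{proof}

\section{Optimality for diffusions and for reversible perturbations}\label{S:diff}

\begin{theorem}\label{T:diff}
Each of the following classes saturates the constants of Case II:
\begin{enumerate}
\item Langevin diffusions on a two-dimensional torus, with $\mS=0$;
\item Langevin diffusions on a two-dimensional torus, with $\mA=0$;
\item finite irreducible chains with $\mA=0$.
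\end{enumerate}
\end{theorem}

Let $\xi$ be the stationary Ornstein--Uhlenbeck process on $\R$ with covariance $e^{-|\sigma-\sigma'|}$. Half of its squared Cameron--Martin norm is
\[
I(g)=\frac14\int_\R\big(g'^2+g^2\big)\,d\sigma .
\]
We use the large deviations principle for Gaussian measures \cite[Section 3.4]{DS}. It states that, for a compact interval $J$, the process $\xi/\sqrt n$ satisfies a large deviations principle in $C(J)$ with speed $n$. The rate of a path is the infimum of $I$ over its extensions to $\R$.

\begin{proof}[Proof of Theorem \ref{T:diff}]
\emph{The diffusions.} On $(\R/T\mathbb Z)\times\R$, with coordinates $(z,v)$, let $\pi$ be the product of the uniform and standard Gaussian laws. Fix $\tau$ large and $\delta$ small. Let $\lambda\ge0$ be smooth, supported in $(0,\delta T)\cup((1-\delta)T,T)$, with integral $\tau$ over each of these intervals. Let $m$ be smooth, supported in $(\delta T,(1-\delta)T)$, with $0\le m\le1-\delta$ and mean $\bar m\ge1-4\delta$. Put
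\[
\mL_0=\lambda(z)(\partial_v^2-v\partial_v),\qquad\mL=\mL_0+\partial_z\quad\text{or}\quad\mL=\mL_0+\partial_z^2 .
\]
Each of these processes can be written as
\[
\Big(Y(s),\ \xi\Big(-\tau+\int_0^s\lambda(Y)\Big)\Big),
\]
with $Y$ independent of $\xi$. For $X^0$ the coordinate $Y$ is constant. For either choice of $X$, it stays in any given uniform neighborhood of the path $s\mapsto s$ on $[0,T]$ with positive probability. For $z\in[0,T]$ write $\Lambda(z)=-\tau+\int_0^z\lambda$. This function increases from $-\tau$ to $\tau$ and vanishes on the support of $m$.

For bounded continuous $f$, these pairs are limits of pairs in classes (1) and (2). First replace $\lambda$ by $\lambda+\zeta$ in both generators, and add $\zeta\partial_z^2$ to both. The representation above shows that the paths converge as $\zeta\to0$. Then replace $\R$ by a circle of length $2R+2$, with a smooth potential equal to $v^2/2$ on $[-R,R]$ and at least $R^2/2$ elsewhere. The path laws on bounded time intervals converge in total variation as $R\to\infty$. Class (3) follows from class (2) by Lemma \ref{L:approx}.

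\emph{Proof of (a).} Take
\[
f(z,v)=\frac{v^2}{K'}\Big(\frac{t\lambda(z)}4+\frac{m(z)}2\Big).
\]
Condition $X^0$ on $Y=z$. If $\lambda(z)=0$, the mean of $e^{K'f_t^0}$ is at most $\delta^{-1/2}$. If $\lambda(z)>0$, it equals $\E\exp\int_0^{t\lambda(z)}\xi^2/4$. This is at most $e^{t\lambda(z)/2}$, because conjugation by $e^{v^2/4}$ turns $\partial_v^2-v\partial_v+v^2/4$ into $\partial_v^2+1/2$ on $L^2(\R)$. Thus $\E e^{K'f^0_t}<\infty$.

For $X$, given the path $Y$, the average $f_T$ is a nonnegative quadratic form $Q_Y(\xi)$. For the path $Y(s)=s$ and the function $g(\sigma)=e^{-|\sigma|/K'}$,
\[
Q_Y(g)=\frac r4\big(1-e^{-2\tau/K'}\big)+\frac{\bar m}{2K'},\qquad I(g)=\frac14\Big(K'+\frac1{K'}\Big).
\]
Since $K'<K$, we have $K'-1/K'<r$. So $Q_Y(g)>I(g)$ for $\tau$ large and $\delta$ small. By continuity, this holds for a set of paths $Y$ of positive probability.

Write $\xi=Gg/\sqrt{2I(g)}+\xi'$, where $G$ is standard normal and $\xi'$ is centered and independent of $G$. For these paths $Y$, Jensen's inequality gives
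\[
\E\big[e^{Q_Y(\xi)}\mid Y\big]\ge\E\Big[\exp\Big(\frac{G^2Q_Y(g)}{2I(g)}\Big)\Bigm|Y\Big]=\infty .
\]
The observables $\min(f,n)$ now give (a).

\emph{Proof of (b).} Put $\gamma_1=\tanh u'$ and $k(c)=c^2/(4-2c^2)$. Let $g$ be the even function that decreases strictly on $[0,\infty)$ from $\sqrt2\gamma_1$ to $0$ and satisfies there
\[
g'=-yg,\qquad\text{where } y\in[0,\gamma_1)\text{ is defined by }\quad 1-\frac{g^2}2=\frac{1-\gamma_1^2}{1-y^2}.
\]
Along this path $g^2\,d\sigma=2(1-\gamma_1^2)(1-y^2)^{-2}dy$. Therefore
\begin{equation}\label{profile}
I(g)=(1-\gamma_1^2)\int_0^{\gamma_1}\frac{1+y^2}{(1-y^2)^2}\,dy=\gamma_1,\qquad
\int_\R k(g)\,d\sigma=\int_0^{\gamma_1}\frac{dy}{1-y^2}=u' .
\end{equation}
Let $\chi:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,1]$ and to $1$ on $[1+\delta,\infty)$. With $c(z)=g(\Lambda(z))$, take
\[
f(z,v)=m(z)+t\lambda(z)\,k(c(z))\,\chi\Big(\frac v{\sqrt n\,c(z)}\Big).
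\]
This observable is continuous and bounded uniformly in $n$.

Suppose that $f^0_t\ge1$. Then $\lambda(Y)>0$ and $m(Y)=0$. So there is $c\in[g(\tau),g(0)]$ such that $\xi/\sqrt n\ge c$ on a subset of $J=[-\tau,-\tau+t\max\lambda]$ of measure at least $1/k(c)$. The paths with this property form a closed subset of $C(J)$. Let $\phi\in H^1(\R)$ extend such a path. By $\phi'^2+\phi^2\ge2|\phi\phi'|$, the parts of $\phi$ before its first and after its last visit to $c$ each contribute at least $c^2/4$ to $I(\phi)$. Hence
\[
I(\phi)\ge\frac{c^2}2+\frac{c^2}{4k(c)}=1,\qquad\text{and so}\qquad\PP(f^0_t\ge1)\le e^{-n+o(n)} .
\]

For $X$, suppose that $Y$ is close to $s\mapsto s$, and that $\xi/\sqrt n$ is close to $(1+2\delta)g$ on $[-\tau,\tau+1]$. If the two neighborhoods are small enough, independently of $n$, then
\[
f_T\ge1-5\delta+r\int_{-\tau}^\tau k(g)\,d\sigma .
\]
By \eqref{profile}, this exceeds $(1+\eta)(1+ru)$ for $\tau$ large and $\delta$ small. The event has probability at least $\exp(-(1+2\delta)^2\gamma_1n+o(n))$. Taking $\delta$ so small that $(1+2\delta)^2\gamma_1<\gamma'$ proves (b).
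\end{proof}

\section{Conclusions}

An ordering of Dirichlet forms controls ergodic averages at every horizon, with a loss that depends on the two horizons only through their ratio. For exponential moments at equal times the loss is exactly a factor $2$ in general, and exactly the golden ratio for reversible perturbations and for Langevin diffusions. For deviation probabilities, the exchange between threshold and confidence is governed by $1-e^{-u}$ and by $\tanh u$ respectively. No fixed enlargement of the threshold preserves the confidence level. However, with $\varepsilon'=(M/\ell)^2\varepsilon<1/e$, the choice $u=\log\log(1/\varepsilon')$ in \eqref{maintail} gives the bound $eC_\eta\varepsilon'$.

We have not determined the best prefactor in \eqref{maintail}, in particular the best power of $M/\ell$. We also do not claim that the variance bound deduced from Theorem \ref{T:exp} has the best constant. All our results are in continuous time, and we do not know the optimal constants for discrete-time chains.

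\begin{thebibliography}{99}

\bibitem{AL} C. Andrieu and S. Livingstone, Peskun--Tierney ordering for Markovian Monte Carlo: beyond the reversible scenario, Ann. Statist. 49 (2021), 1958--1981.

\bibitem{Bierkens} J. Bierkens, Non-reversible Metropolis--Hastings, Stat. Comput. 26 (2016), 1213--1228.

\bibitem{BR} J. Birrell and L. Rey-Bellet, Uncertainty quantification for Markov processes via variational principles and functional inequalities, arXiv:1812.05174.

\bibitem{CHL} M. Capitaine, E. P. Hsu and M. Ledoux, Martingale representation and a simple proof of logarithmic Sobolev inequalities on path spaces, Electron. Commun. Probab. 2 (1997), 71--81.

\bibitem{CG} P. Cattiaux and A. Guillin, Deviation bounds for additive functionals of Markov processes, ESAIM Probab. Stat. 12 (2008), 12--29.

\bibitem{Chafai} D. Chafa\"{\i}, Entropies, convexity, and functional inequalities, J. Math. Kyoto Univ. 44 (2004), 325--363.

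\bibitem{DS} J.-D. Deuschel and D. W. Stroock, \emph{Large Deviations}, Academic Press, 1989.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, Comm. Pure Appl. Math. 28 (1975), 1--47.

\bibitem{DLP} A. B. Duncan, T. Leli\`evre and G. A. Pavliotis, Variance reduction using nonreversible Langevin samplers, J. Stat. Phys. 163 (2016), 457--491.

\bibitem{Follmer} H. F\"ollmer, An entropy approach to the time reversal of diffusion processes, in \emph{Stochastic Differential Systems}, Lect. Notes Control Inf. Sci. 69, Springer, 1985, 156--163.

\bibitem{HMW} L.-J. Huang, Y.-H. Mao and T. Wang, Variational principles for asymptotic variance of general Markov processes, arXiv:2106.00324.

\bibitem{HHS} C.-R. Hwang, S.-Y. Hwang-Ma and S.-J. Sheu, Accelerating diffusions, Ann. Appl. Probab. 15 (2005), 1433--1444.

\bibitem{HNW} C.-R. Hwang, R. Normand and S.-J. Wu, Variance reduction for diffusions, Stochastic Process. Appl. 125 (2015), 3522--3540.

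\bibitem{KM} F. Kittaneh and Y. Manasrah, Improved Young and Heinz inequalities for matrices, J. Math. Anal. Appl. 361 (2010), 262--269.

\bibitem{LeisenMira} F. Leisen and A. Mira, An extension of Peskun and Tierney orderings to continuous time Markov chains, Statist. Sinica 18 (2008), 1641--1651.

\bibitem{LeonPerron} C. A. Le\'on and F. Perron, Optimal Hoeffding bounds for discrete reversible Markov chains, Ann. Appl. Probab. 14 (2004), 958--970.

\bibitem{Lezaud} P. Lezaud, Chernoff and Berry--Ess\'een inequalities for Markov processes, ESAIM Probab. Stat. 5 (2001), 183--201.

\bibitem{LZ} T. J. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, Ast\'erisque 157--158 (1988), 249--271.

\bibitem{NRR} A. Naor, S. Rao and O. Regev, Concentration of Markov chains with bounded moments, arXiv:1906.07260.

\bibitem{Peskun} P. H. Peskun, Optimum Monte-Carlo sampling using Markov chains, Biometrika 60 (1973), 607--612.

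\bibitem{RS15} L. Rey-Bellet and K. Spiliopoulos, Irreversible Langevin samplers and variance reduction: a large deviations approach, Nonlinearity 28 (2015), 2081--2103.

\bibitem{RS16} L. Rey-Bellet and K. Spiliopoulos, Improving the convergence of reversible samplers, J. Stat. Phys. 164 (2016), 472--494; arXiv:1601.08118.

\bibitem{Tierney} L. Tierney, A note on Metropolis--Hastings kernels for general state spaces, Ann. Appl. Probab. 8 (1998), 1--9.

\bibitem{Wu} L. Wu, A deviation inequality for non-reversible Markov processes, Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000), 435--445.

\bibitem{Xu} R. Xu, Singular-value gap of nonreversible Markov processes, arXiv:2606.01683.

\bibitem{Zhu} J.-X. Zhu, Bernstein-type inequalities for Markov processes via resolvent estimates, arXiv:2611.21444.

\end{thebibliography}

\end{document}
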